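\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\op}{\operatorname}
\newcommand{\vol}{\op{vol}}
\newcommand{\Ham}{\op{Ham}_c}
\newcommand{\Cal}{\op{Cal}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Packing stability by convex toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A domain in $\R^4$ has ``packing stability'' if every compact connected symplectic four-manifold can be fully filled by $k$ equal copies of it for all sufficiently large $k$. This is known for balls, and for shapes whose embedding problems reduce to ball packings. We prove packing stability for every smooth convex toric domain, and for every convex toric domain whose moment region is a polygon other than a rectangle. In particular it holds for a polydisk as soon as its corner is rounded or cut off, by however small an amount. The proof uses commutators of area-preserving disk maps to assemble finitely many copies of the domain into a concave toric domain.
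\end{abstract}

\section{Introduction}

\subsection{Basic definitions}

Let $D\subset\R^4$ be a compact star-shaped domain. For $\lambda>0$, write $\lambda D$ for the dilate of $D$ by $\sqrt{\lambda}$, so that symplectic areas are multiplied by $\lambda$. Let $M$ be a symplectic four-manifold of finite volume.

\begin{defn}
The {\em $k^{th}$ packing number\/} of $M$ by $D$ is
\[
p_k(D,M)=\sup_\lambda\frac{k\vol(\lambda D)}{\vol(M)},
\]
where $\lambda$ ranges over the numbers for which $k$ disjoint copies of $\lambda D$ symplectically embed into $\op{int}(M)$. We say that $D$ has {\em packing stability\/} if, for every compact connected $M$ with smooth (possibly empty) boundary, $p_k(D,M)=1$ for all sufficiently large $k$.
\end{defn}

Composing embeddings shows that
\begin{equation}
\label{eqn:trans}
p_m(D,D')=p_k(D',M)=1\quad\Longrightarrow\quad p_{mk}(D,M)=1.
\end{equation}
The question addressed here is which shapes $D$, other than the ball, have packing stability.

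\begin{remark}
Most earlier work concerns the case where $D$ is a ball. McDuff and Polterovich \cite{mp} observed that the packing numbers then tend to $1$, and Biran \cite{biran} proved that they eventually equal $1$ when $M$ is closed with rational symplectic class. Buse, Hind and Opshtein \cite{bho} removed the rationality assumption, and Edtmair \cite{edtmair} allowed any smooth boundary. These results extend to concave toric domains $D$, whose embeddings are governed by ball packings \cite{cg}.

There is no such reduction when $D$ is a convex toric domain. This is pointed out for polydisks among the open problems in \cite[\S7]{lms}. Indeed, embeddings of convex toric domains are subject to obstructions that ball packings do not detect; see \cite{hl,beyond}, and \cite{coyne} for disjoint unions. Moreover, Cristofaro-Gardiner, Magill and McDuff \cite{cmm} showed that packing stability fails for some shapes in a wider class of ``generalized'' convex toric domains. For a survey of packing problems, see \cite{survey}.
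\end{remark}

\subsection{Toric domains}

On $\R^4=\C^2$ we use the coordinates
\[
z=\sqrt{x/\pi}\,e^{2\pi i\theta},\qquad w=\sqrt{s/\pi}\,e^{2\pi i t},
\]
in which the symplectic form is $dx\wedge d\theta+ds\wedge dt$.

\begin{defn}
A {\em profile\/} is a continuous nonincreasing function $f:[0,a]\to[0,\infty)$ which is positive on $[0,a)$. It determines the {\em toric domain\/}
\[
X_f=\{(z,w)\in\C^2\mid x\le a,\ s\le f(x)\},
\]
of volume $\int f$. The {\em boundary curve\/} of $f$ is its graph, together with the vertical segment from $(a,f(a))$ to $(a,0)$. We call $X_f$ {\em smooth\/} if this curve is smooth. We call $X_f$ a {\em convex toric domain\/} if $f$ is concave, and a {\em concave toric domain\/} if $f$ is convex and $f(a)=0$.
\end{defn}

\begin{ex}
\label{ex:basic}
The profile $b(1-x/a)$ gives the ellipsoid $E(a,b)$, and the constant profile $b$ gives the polydisk $P(a,b)$. For $0<\delta<1$, the profile $\min(1,2-\delta-x)$ on $[0,1]$ gives the cube $P(1,1)$ with a corner of size $\delta$ cut off.
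\end{ex}

A function on a compact interval is {\em piecewise smooth\/} if it is continuous, and the interval is a union of finitely many closed subintervals on each of which it is smooth. Inequalities for the derivative of such a function always refer to both one-sided derivatives, wherever these are defined.

\subsection{Statement of main results}

\begin{thm}
\label{thm:main}
(proved in \S\ref{sec:final})
Let $X_f\subset\R^4$ be a convex toric domain. Suppose that either $X_f$ is smooth, or $f$ is piecewise smooth and nonconstant. Then $X_f$ has packing stability.
\end{thm}

Thus every convex toric domain with polygonal moment region has packing stability, with the possible exception of the polydisks. This includes the truncated cubes of Example~\ref{ex:basic}, and the polygon need not be rational.

Convexity enters the proof only through the following weaker condition.

\begin{defn}
\label{def:adm}
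A profile $f$ on $[0,a]$ is {\em admissible\/} if for some $x_1\in[0,a)$, it is constant on $[0,x_1]$ and satisfies $f'<0$ on $(x_1,a]$, and if one of the following holds.
\begin{description}
\item{(P)} $f$ is piecewise smooth on $[0,a]$.
\item{(S)} $X_f$ is smooth, and $f$ is smooth on $[0,a)$. Here we allow $f'(a)=-\infty$.
\end{description}
\end{defn}

The profiles in Theorem~\ref{thm:main} are admissible, so it is a special case of the next result.

\begin{thm}
\label{thm:adm}
(proved in \S\ref{sec:final})
If $f$ is admissible, then $X_f$ has packing stability.
\end{thm}

The main step is to show that a reduction to the concave case becomes possible once we take sufficiently many copies.

\begin{thm}
\label{thm:concave}
(proved in \S\ref{sec:final})
Let $f$ be admissible and let $\ell$ be a prime. Then there exist a power $m$ of $\ell$ and a concave toric domain $X_G$, with $G$ piecewise linear, such that $p_m(X_f,X_G)=1$.
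\end{thm}

\subsection{More about the hypotheses}

\begin{remark}
We do not settle the case of polydisks. Our argument needs an interval on which $f'\neq0$, and it gives no control on the number of copies as $\delta\to0$ in Example~\ref{ex:basic}. We also do not treat boundary curves less regular than those in Definition~\ref{def:adm}.
\end{remark}

\begin{remark}
Smoothness of a star-shaped domain $D$ does not suffice for packing stability. Let $T$ be the least action of a closed characteristic on $\partial D$. If $k$ copies of $D$ embed into the ball $E(c,c)$, then comparing the $k^{th}$ ECH capacities \cite{qech} gives $kT\le c\sqrt{2k}$. So all packing numbers of the ball by $D$ are at most $4\vol(D)/T^2$, and this can be arbitrarily small by \cite{abhs}.
\end{remark}

\subsection{Idea of the proofs}

Regard a profile as a Hamiltonian on the disk. Its time-one map is a twist, which rotates each concentric circle. If the twist of $F$ is a product of conjugates of the twist of $f$, then copies of $X_f$ fill $X_F$. This link between factorizations and decompositions of domains is due to Edtmair \cite{disklike,edtmair}, who combined it with Banyaga's theorems to cut a given target into balls and polydisks. In our problem the pieces are prescribed, and only the conjugating maps are at our disposal.

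By changing the conjugating maps in three equal factors, one can insert any commutator supported in a set which that factor displaces. If $f'<0$ everywhere, this shows that a large number of copies of $X_f$ fill the domain of a slightly perturbed profile. We then take the new domain as the shape and repeat. Finitely many such steps lead to a convex profile, and the original corners disappear along the way.

This breaks down when the boundary curve is perpendicular to an axis. A flat top of $f$ is a disk on which the twist displaces nothing, and a vertical edge is not changed by the perturbations. To remove a flat top, we first shrink it. We then move two copies off center, so that their flows are opposite translations near the origin. These cancel in the product, but they can still be used to insert commutators at the origin. Reflecting the resulting domain turns its vertical edge into a flat top, which we remove in the same way. The tools are collected in \S\ref{sec:tools}, and the construction is carried out in \S\ref{sec:proofs}.

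\section{Disk maps and symplectic embeddings}
\label{sec:tools}

We discuss commutators in \S\ref{sec:comm}, the passage from factorizations to embeddings in \S\ref{sec:emb}, and concave toric domains in \S\ref{sec:ech}.

\subsection{Commutators}
\label{sec:comm}

Write $\Delta(y)=\{x<y\}\subset\C$ and $\Delta=\Delta(1)$. For $U\subset\C$ open, $\Ham(U)$ is the group of time-one maps $\phi_H$ of Hamiltonians $H$ compactly supported in $[0,1]\times U$, with the convention $\iota_X\omega=dH$. The Calabi homomorphism is $\Cal(\phi_H)=\int H$. A smooth function $h(x)$ generates the {\em twist\/}
\[
\phi_h(x,\theta)=(x,\theta-h'(x)),
\]
and twists satisfy $\phi_{h_1}\phi_{h_2}=\phi_{h_1+h_2}$. We use two results of Banyaga \cite{banyaga}.
\begin{itemize}
\item For any open cover of $U$, the group $\Ham(U)$ is generated by the groups $\Ham(W)$ with $W$ in the cover.
\item If $W$ is an open disk, then the kernel of $\Cal$ on $\Ham(W)$ is perfect.
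\end{itemize}

\begin{defn}
Let $\W$ be a finite open cover of $U$. For $\kappa\in\Ham(U)$, let $|\kappa|_\W$ be the least number of factors in an expression of $\kappa$ as a product of commutators $[u,v]$, where for each factor $u,v\in\Ham(W)$ for some $W\in\W$. We set $|\kappa|_\W=\infty$ if there is no such expression.

A {\em sector cover of mesh $\delta$\/} of an annulus $\{y<x<y'\}$ consists of the sets $\{y<x<y',\ \theta\in I_j\}$, where $I_1,\ldots,I_J$ are open arcs of length less than $\delta$ covering $\R/\Z$.
\end{defn}

\begin{lem}
\label{lem:length}
Let $U$ be connected and let $\W$ be a finite open cover of $U$.
\begin{description}
\item{(a)} If $\kappa\in\Ham(U)$ and $\Cal(\kappa)=0$, then $|\kappa|_\W<\infty$.
\item{(b)} For each compact $Z\subset U$ there exists $N$ such that $|\phi_H|_\W\le N$ for all sufficiently $C^\infty$-small $H$ supported in $[0,1]\times Z$ with $\int H=0$.
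\end{description}
\end{lem}

\begin{proof}
(a) Write $\kappa=g_1\cdots g_n$ with $g_i\in\Ham(W_i)$, where each $W_i$ is a disk contained in a member of $\W$. After inserting trivial factors, we may assume that consecutive disks meet. For $0<i<n$, choose $h_i\in\Ham(W_i\cap W_{i+1})$ with $\Cal(h_i)=\Cal(g_1\cdots g_i)$, and put $h_0=h_n=\op{id}$. Then $\kappa$ is the product of the elements $h_{i-1}g_ih_i^{-1}\in\Ham(W_i)$. These have zero Calabi invariant, so perfectness applies.

(b) Let $\mathcal{H}$ be the separable Fr\'echet space of Hamiltonians supported in $[0,1]\times Z$ with integral zero. Composition of flows makes $\mathcal{H}$ a Polish group. The set $\mathcal{H}_n=\{H: |\phi_H|_\W\le n\}$ is analytic. Indeed, once we fix compact supports for the Hamiltonians generating the entries of the commutators, the equation expressing $\phi_H$ defines a closed subset of a Polish space, and $\mathcal{H}_n$ is a countable union of projections of such sets. Hence $\mathcal{H}_n$ has the Baire property \cite[Thm.\ 21.6]{kechris}.

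By (a), the sets $\mathcal{H}_n$ cover $\mathcal{H}$, so one of them is nonmeager. By Pettis's theorem \cite[Thm.\ 9.9]{kechris}, $\mathcal{H}_n^{-1}\mathcal{H}_n\subset\mathcal{H}_{2n}$ then contains a neighborhood of $0$.
\end{proof}

The next lemma gives a bound which is uniform as we approximate a function with corners.

\begin{lem}
\label{lem:corners}
Let $r$ be piecewise smooth on $[0,1]$, with $r(0)=r(1)=0$ and $\int r=0$. Let $\W$ be a sector cover of $\{0<x<1\}$. Then there exists $N$ such that $r$ is a uniform limit of smooth functions $\wt r$, compactly supported in $(0,1)$, with $|\phi_{\wt r}|_\W\le N$.
\end{lem}

\begin{proof}
Let $u(x)=\int_0^x r$. By Lemma~\ref{lem:length}(a), we may subtract from $r$ any smooth function with integral zero and compact support in $(0,1)$. So we can assume that $r$ and $u$ vanish at each corner of $r$. It then suffices to treat each interval between corners separately. To simplify notation, suppose that this interval is $[0,1]$. Thus $u$ is smooth and vanishes to second order at both endpoints.

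Let $\xi_i=2^{i-1}$ for $i\le0$ and $\xi_i=1-2^{-i-1}$ for $i\ge0$. Let $U_i=(\xi_{i-1},\xi_{i+1})$, with length $d_i$. Choose a partition of unity $\{\eta_i\}$ on $(0,1)$, with $\eta_i$ compactly supported in $U_i$, such that only finitely many different functions arise when each $U_i$ is affinely identified with $(0,1)$. Put $r_i=(\eta_iu)'$, so that $\int r_i=0$.

On $U_i$ we have $u=O(d_i^2)$ and $u'=O(d_i)$. So after the affine identifications, the functions $r_i/d_i$ form a bounded set in $C^\infty$, with supports in a fixed compact subset of $(0,1)$. In particular, the sums $\wt r=\sum_{|i|\le n}r_i$ converge uniformly to $r$. The affine identification conjugates the twist of $r_i$ to the twist of $r_i/d_i$. For a fixed large integer $n_0$, Lemma~\ref{lem:length}(b) applies to all the functions $r_i/(n_0d_i)$. Taking $n_0^{th}$ powers, we express each $\phi_{r_i}$ as a product of $N'$ commutators, each supported in one of the sets $U_i\times I_j$, where $N'$ is independent of $i$.

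By inserting trivial commutators, we can make each of these words have length $JN'$ and run cyclically through the arcs $I_1,\ldots,I_J$. The intervals $U_i$ with $i$ even are disjoint, so their words can be multiplied term by term to give one word of length $JN'$. The same holds for $i$ odd. Thus $|\phi_{\wt r}|_\W\le2JN'$.
\end{proof}

We also need a version of the classical displacement trick (compare \cite{bip}) in which no inverses occur.

\begin{lem}
\label{lem:displace}
Let $\W$ be a finite open cover of $U\subset\Delta$, and let $\Phi\in\Ham(\Delta)$ satisfy $\Phi(W)\cap W=\emptyset$ for all $W\in\W$. If $n\ge3|\kappa|_\W$, then $\kappa\Phi^n$ is a product of $n$ conjugates of $\Phi$ in $\Ham(\Delta)$.
\end{lem}

\begin{proof}
Let $T_n$ be the set of $\kappa$ for which the conclusion holds. Then $\op{id}\in T_1$, and $T_nT_{n'}\subset T_{n+n'}$ because
\[
\kappa\kappa'\Phi^{n+n'}=(\kappa\Phi^n)\cdot\Phi^{-n}(\kappa'\Phi^{n'})\Phi^n.
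\]
So it suffices to show that $[u,v]\in T_3$ for $u,v\in\Ham(W)$.

For $g\in\Ham(W)$, write $\bar g=\Phi g\Phi^{-1}$. Since $g\bar g^{-1}\Phi=g\Phi g^{-1}$, we have $g\bar g^{-1}\in T_1$. Barred and unbarred elements have disjoint supports, so they commute. Taking $g=u$, $v$, and $u^{-1}v^{-1}$, we obtain
\[
[u,v]=(u\bar u^{-1})(v\bar v^{-1})(u^{-1}v^{-1}\bar v\bar u)\in T_3.\qedhere
\]
\end{proof}

\subsection{From factorizations to embeddings}
\label{sec:emb}

For a continuous function $H\ge0$ on a disk, define
\[
R(H)=\{(z,s,t)\mid 0<s<H(z),\ 0<t<1\}.
\]
If $g$ is an area-preserving diffeomorphism, then $R(H\circ g)$ is symplectomorphic to $R(H)$. For a profile $f$ on $[0,a]$, let
\[
Q_f=\{0<x<a,\ 0<s<f(x),\ 0<\theta<1,\ 0<t<1\}\subset R(f).
\]
The following is Traynor's trick \cite{traynor}.

\begin{lem}
\label{lem:traynor}
If $\lambda<1$, then $\lambda X_f$ symplectically embeds into $Q_f$.
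\end{lem}

\begin{proof}
For each $\eps>0$, any disk about the origin has an area-preserving embedding into $(0,\infty)\times(0,1)$ whose first component is at most $\pi|z|^2+\eps$; see \cite[\S3.1]{book}. Apply this to both factors of $\C^2$. On $\lambda X_f$ we have $x\le\lambda a$ and $f(x)-s\ge(1-\lambda)f(\lambda a)>0$. Since $f$ is nonincreasing and uniformly continuous, the image lies in $Q_f$ for small $\eps$.
\end{proof}

Next we use the following case of the Gromov--McDuff theorem \cite[Thm.\ 9.4.2]{ms}. Let $V\subset\C^2$ be a compact smooth star-shaped domain, let $C\subset\C^2$ be compact, and let $\Xi:\C^2\setminus V\to\C^2\setminus C$ be a symplectomorphism. Then for each open neighborhood $U$ of $C$, some symplectomorphism of $\C^2$ agrees with $\Xi^{-1}$ outside $U$. The next lemma adapts constructions from \cite{disklike,edtmair}.

\begin{lem}
\label{lem:product}
Let $H_1,\ldots,H_n\ge0$ and $K>-\eps$ be smooth functions compactly supported in $\Delta(a)$, where $\eps>0$, and suppose that $\phi_K=\phi_{H_1}\cdots\phi_{H_n}$. Let $V$ be a compact smooth star-shaped domain whose interior contains
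\[
Y_K=\{x\le a,\ s\le K(z)+\eps\}\subset\C^2.
\]
Then $\coprod_iR(H_i)$ symplectically embeds into every open neighborhood $V^+$ of $V$.
\end{lem}

\begin{proof}
Choose disjoint open intervals $J_n<\cdots<J_1$ with closures in $(0,1)$. Choose smooth functions $\rho_i\ge0$ on $\R/\Z$ with integral one, such that $\rho_i$ is positive exactly on $J_i$. Then $H(t,z)=\sum_i\rho_i(t)H_i(z)$ satisfies $\phi_H=\phi_K$. The map $(s,t)\mapsto(s/\rho_i(t),\int_0^t\rho_i)$ identifies $\{t\in J_i,\ 0<s<H(t,z)\}$ with $R(H_i)$. So it suffices to embed
\[
Y_H=\{x\le a,\ s\le H(t,z)+\eps\}
\]
into $V^+$.

The path $\psi_t=\phi_H^t(\phi_K^t)^{-1}$ is one-periodic, and it is generated by $H_t-K\circ\psi_t^{-1}$. Hence the map
\[
\Xi(z,s,t)=\big(\psi_t(z),\ s+H(t,\psi_t(z))-K(z),\ t\big)
\]
is symplectic. It is the identity for $z$ outside a compact subset of $\Delta(a)$. Since $K+\eps$ and $H+\eps$ are positive, it defines a symplectomorphism $\C^2\setminus Y_K\to\C^2\setminus Y_H$.

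Let $C$ and $U$ be the complements of $\Xi(\C^2\setminus V)$ and $\Xi(\C^2\setminus V^+)$ respectively. Because $\Xi$ changes $s$ by a bounded amount, $C$ is compact and $U$ is open. The Gromov--McDuff theorem gives a symplectomorphism of $\C^2$ taking $U$ to $V^+$, and $Y_H\subset U$.
\end{proof}

\subsection{Concave toric domains}
\label{sec:ech}

We need three facts about the ECH capacities $c_0,c_1,\ldots$.
\begin{itemize}
\item The sequence $c_j(E(b_1,b_2))$ lists the numbers $n_1b_1+n_2b_2$, for $n_1,n_2\in\Z_{\ge0}$, in nondecreasing order with repetitions \cite{qech}.
\item Let $X_G$ be a concave toric domain, with $G$ piecewise linear with rational vertices. Then there are finitely many $a_i>0$, with $\sum a_i^2=2\vol(X_G)$, such that the open balls of capacities $a_i$ embed into $X_G$ and
\[
c_j(X_G)=\max\Big\{\sum d_ia_i\ \Big|\ d_i\in\Z_{\ge0},\ \sum(d_i^2+d_i)\le2j\Big\};
\]
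see \cite[\S1]{ccfhr}.
\item The interior of a concave toric domain embeds into the interior of an ellipsoid if each of its ECH capacities is at most the corresponding capacity of the ellipsoid \cite[Thm.\ 1.2]{cg}.
\end{itemize}
The following consequence is close to the strong packing stability of \cite{bho}.

\begin{lem}
\label{lem:thin}
Let $X_G$ be a concave toric domain, with $G$ piecewise linear on $[0,a]$. Let $E=E(b_1,b_2)$, where $b_1\le b_2$, have the same volume as $X_G$. If
\begin{equation}
\label{eqn:thin}
a(b_1+b_2)(3b_1+b_2)<b_1^2b_2,
\end{equation}
then $p_1(X_G,E)=1$.
\end{lem}

\begin{proof}
Approximating from the inside, it suffices to show that $c_j(X_G)\le c_j(E)$ for $j\ge1$ when $G$ has rational vertices and $\vol(X_G)\le\vol(E)$. Write $T=c_j(X_G)=\sum d_ia_i$. Nonsqueezing gives $a_i\le a$, so $\sum d_i\ge T/a$. Together with the Cauchy--Schwarz inequality, this gives
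\[
2j\ge\frac{T^2}{b_1b_2}+\frac{T}{a}.
\]
Suppose that $T>c_j(E)$. Then $T>b_1$, and more than $j$ pairs $(n_1,n_2)$ satisfy $n_1b_1+n_2b_2\le T$. The unit squares based at these pairs lie in a triangle of area $(T+b_1+b_2)^2/(2b_1b_2)$. Therefore
\[
\frac{T}{a}\le\frac{(b_1+b_2)(2T+b_1+b_2)}{b_1b_2}\le T\,\frac{(b_1+b_2)(3b_1+b_2)}{b_1^2b_2},
\]
which contradicts \eqref{eqn:thin}.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

Fix a prime $\ell$, and let $\Lambda$ be the set of positive elements of $\Z[1/\ell]$. For profiles $f$ and $F$, write $f\prec F$ if $p_m(X_f,X_F)=1$ for some power $m$ of $\ell$. This relation is transitive by \eqref{eqn:trans}. It is unaffected by rescaling either domain, or by applying the reflection $(z,w)\mapsto(w,z)$ to either domain. So we normalize profiles to be defined on $[0,1]$.

\subsection{Preliminary lemmas}

\begin{defn}
An {\em $f$-tile\/} on $[c,c+p]\subset[0,1]$ is a function of the form
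\[
qf\Big(\frac{x-c}{p}\Big)\qquad\text{or}\qquad qf\Big(\frac{c+p-x}{p}\Big),\qquad\text{where }p,q\in\Lambda.
\]
We call these {\em direct\/} and {\em reversed\/} respectively. An {\em $f$-layer\/} is a continuous function $H$ on $[0,1]$ which equals an $f$-tile on each of finitely many intervals with disjoint interiors, and vanishes elsewhere. Note that $\int H/\int f=\sum pq\in\Lambda$.
\end{defn}

An {\em $\eps$-smoothing\/} of a continuous function $H\ge0$ on $[0,1]$ is a smooth function $\wt H\ge0$, compactly supported in $[0,1)$, with $\wt H\le H+\eps$ everywhere and $\wt H\ge H-\eps$ on $[0,1-\eps]$. We always obtain smoothings by mollifying near the corners and cutting off near $x=1$, and we treat the terms of a sum in the same way. Thus, on any prescribed compact subinterval of $[0,1)$, we can arrange that strict bounds on $H'$ also hold for $\wt H'$. If $H$ is smooth near that subinterval, we can arrange that $\wt H=H$ there.

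\begin{lem}
\label{lem:criterion}
Let $f$ and $F$ be profiles, and let $H_1,\ldots,H_n$ be $f$-layers with
\[
\sum_i\int H_i=\int F=\ell^e\int f
\]
for some $e\in\Z$. Suppose that for every $\eps>0$ there exist $\eps$-smoothings $\wt H_i$, elements $g_i\in\Ham(\Delta)$, and a smooth function $\wt F$ compactly supported in $[0,1)$, such that $-\eps<\wt F<F+\eps$ and
\[
\phi_{\wt F}=\prod_{i=1}^n g_i^{-1}\phi_{\wt H_i}g_i.
\]
Then $f\prec F$.
\end{lem}

\begin{proof}
Let $\sigma$ be a power of $\ell$ such that $\sigma p$ and $\sigma q$ are integers for each tile that occurs. Put $f_\sigma(x)=f(\sigma x)/\sigma$, so that $X_{f_\sigma}=\sigma^{-1}X_f$. For a direct tile of $H_i$, the maps
\[
(x,\theta,s,t)\longmapsto\Big(c+\sigma px,\ \frac{\theta+j}{\sigma p},\ \sigma qs,\ \frac{t+j'}{\sigma q}\Big),\qquad 0\le j<\sigma p,\quad 0\le j'<\sigma q,
\]
are symplectic embeddings of $Q_{f_\sigma}$ into $R(H_i)$ with disjoint images. For a reversed tile, compose with $(x,\theta)\mapsto(2c+p-x,-\theta)$. In total we obtain $m=\sigma^2\ell^e$ disjoint copies of $Q_{f_\sigma}$ in $\coprod_iR(H_i)$.

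Fix $\lambda<1<\lambda'$. By Lemma~\ref{lem:traynor}, $m$ copies of $\lambda\sigma^{-1}X_f$ embed into $\coprod_iR(H_i)$. The image is compact, so for small $\eps$ it lies in $\coprod_iR(\wt H_i)\cong\coprod_iR(\wt H_i\circ g_i)$.

Choose a smooth star-shaped domain $V$ with $X_F\subset\op{int}(V)$ and $V\subset\op{int}(\lambda'X_F)$. For small $\eps$, Lemma~\ref{lem:product} applies with $K=\wt F$, and embeds our $m$ copies into $\op{int}(\lambda'X_F)$. Since $m\vol(\sigma^{-1}X_f)=\vol(X_F)$, the lemma follows on letting $\lambda,\lambda'\to1$.
\end{proof}

Call a profile $F$ {\em steep\/} if it is piecewise smooth and $F'<0$ on all of $[0,1]$.

\begin{prop}
\label{prop:deform}
Let $F_0$ and $F_1$ be steep profiles with the same values at $0$ and at $1$, and with the same integral. Then $F_0\prec F_1$.
\end{prop}

\begin{proof}
Let $r=F_1-F_0$, and put $F_u=F_0+ur$ for $u\in[0,1]$. Choose a negative power $\tau$ of $\ell$, and then $\delta>0$, such that
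\[
\delta<-\tau F_u'<1/2\qquad\text{for all }u.
\]
Let $\W$ be a sector cover of $\{0<x<1\}$ of mesh $\delta$, and let $N$ be given by Lemma~\ref{lem:corners}. Let $n\ge3N$ be a power of $\ell$.

Fix $u\le1-1/n$. Choose $\wt r$ as in Lemma~\ref{lem:corners}, arbitrarily close to $r$. The entries of the commutators expressing $\phi_{\wt r}$ are supported in $\Delta(y)$ for some $y<1$. Choose a smoothing $\wt F_u$ satisfying the above slope bounds on $[0,y]$. Then $\phi_{\tau\wt F_u}$ displaces $W\cap\Delta(y)$ for each $W\in\W$. By Lemma~\ref{lem:displace},
\[
\phi_{\wt r+n\wt F_u}=\phi_{\wt r}\,\big(\phi_{\tau\wt F_u}\big)^{n/\tau}
\]
is a product of $n/\tau$ conjugates of $\phi_{\tau\wt F_u}$. Lemma~\ref{lem:criterion} now gives
\[
F_u\prec nF_u+r=nF_{u+1/n}.
\]
Also $nF_{u+1/n}\prec F_{u+1/n}$, by Lemma~\ref{lem:criterion} applied to the single tile with $p=1$ and $q=1/n$. Hence $F_0\prec F_{1/n}\prec\cdots\prec F_1$.
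\end{proof}

\subsection{Removing a flat top}

In this subsection $f$ is an admissible profile on $[0,1]$, with $x_1$ as in Definition~\ref{def:adm}. We first fix a number $y\in(0,1)$ and an $f$-layer $H$ which is smooth near $[0,y]$ and nonconstant on $[0,y]$, as follows.
\begin{itemize}
\item In case (P), $H$ is a reversed tile on $[0,1/\ell]$ followed by a direct tile on $[1/\ell,1]$, both with $q=1$. We take $y$ small.
\item In case (S), $H=f$, and we take any $y\in(x_1,1)$.
\end{itemize}
In case (S), for $g\in\Ham(\Delta(y))$, let $f_g(x)$ be the average of $f\circ g$ over the circle with coordinate $x$. This function is smooth on $[0,1)$, agrees with $f$ on $[y,1]$, and has the same integral as $f$.

\begin{lem}
\label{lem:shrink}
For every $y_0\in(0,y)$ there is a profile $S$ with $S'<0$ on $[y_0,1]$, of the following form. In case (P), $S$ is a sum of $f$-layers. In case (S), $S$ is a sum of functions $f_g$.
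\end{lem}

\begin{proof}
{\em Case (P).} Fix $x_2\in(x_1,1)$. Suppose that we have a profile $S$ of the required form with $S'<0$ on $[y',1]$; to begin, take $S=f$ and $y'=x_2$. Choose $p,p'\in\Lambda$ with $y'<p<p'<1$ and $p<y'/\sqrt{x_2}$. Let $C$ be the layer consisting of a direct tile on $[0,p]$, a reversed tile on $[p,p']$, and a direct tile on $[p',1]$, all with $q=1$.

The layer $C$ is nonincreasing on $[0,p]$, has negative derivative on $[px_2,p)$, and has bounded derivative on $[p,1]$. So for a large integer $n$, the function $nS+C$ is a profile with negative derivative on $[px_2,1]$. Since $px_2<y'\sqrt{x_2}$, finitely many such steps suffice.

{\em Case (S).} If $y_0>x_1$, take $S=f$. Otherwise, we claim that for each $\xi\in[y_0,x_1]$ there exists $g$ with $f_g'\le0$ on $[0,\xi]$ and $f_g'(\xi)<0$.

Let $\rho\le\rho_1$ be the Euclidean radii of $\Delta(\xi)$ and $\Delta(x_1)$. Put $v=\rho_1-\rho+\delta$, where $\delta\in(0,\rho)$ is small. There exists $g\in\Ham(\Delta(y))$ with $g(z)=z+v$ near $\{|z|\le\rho\}$. Wherever $|z+v|>\rho_1$, we have
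\[
\op{Re}\big(\bar z(z+v)\big)\ge|z+v|\,(|z+v|-v)>0,
\]
so $|z+v|$ increases along rays from the origin. Hence the radial derivative of $f\circ g$ is nonpositive on $\{|z|\le\rho\}$, and negative at $z=\rho$. This proves the claim.

Thus $\xi$ lies in an open interval $(\xi_-,\xi_+)\subset(0,y)$ on which $f_g'<0$, and $f_g'\le0$ on $[0,\xi_+]$. Cover $[y_0,x_1]$ by finitely many such intervals. Suppose that $S$ is a profile with $S'<0$ on $(y',1]$, where $y'\in(\xi_-,\xi_+)$. Then for a large integer $n$, the function $nS+f_g$ is a profile with negative derivative on $(\xi_-,1]$. Starting from $S=f$ and $y'=x_1$, we pass $y_0$ after finitely many steps.
\end{proof}

\begin{prop}
\label{prop:flat}
There is a profile $F$ with $f\prec F$ and with the following properties.
\begin{description}
\item{(a)} In case (P), $F$ is steep, and $F(1)=0$ if $f(1)=0$.
\item{(b)} In case (S), $F$ is smooth with $F'<0$ on $[0,1)$, and $F$ is a positive multiple of $f$ on $[y,1]$.
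\end{description}
\end{prop}

\begin{proof}
The proof has five steps. Tildes denote smoothings, which depend on $\eps$, and we always take $\wt H=H$ on $[0,y]$. The numbers, covers and layers chosen below do not depend on $\eps$.

{\em Step 1: Two flows which cancel near the origin.}
Choose a regular point of $H$ in $\Delta(y)$, and let $c$ be the value of $H$ there. Near this point, $H-c$ is the first coordinate of a Darboux chart. Every germ of a symplectic embedding of $(\C,0)$ into $\Delta(y)$ extends to an element of $\Ham(\Delta(y))$. So there exist $g_\pm\in\Ham(\Delta(y))$ with
\[
H\circ g_\pm=c\pm\op{Re}(z)\qquad\text{near }z=0.
\]
Near the origin these Hamiltonians generate opposite translations. For small $\tau\in\Lambda$, put
\[
\Phi_\pm=g_\pm^{-1}\phi_{\tau\wt H}\,g_\pm,\qquad\Theta=\Phi_+^3\Phi_-^3.
\]
Composing the two flows shows that $\Theta$ is generated by a Hamiltonian which equals $6\tau c$ near the origin, equals $6\tau\wt H$ outside a compact subset of $\Delta(y)$, and has integral $6\tau\int\wt H$. Choose $W_0=\Delta(y_1)$, with $y_1<y$, so small that $\Phi_+(W_0)\cap W_0=\emptyset$ and this Hamiltonian is constant near $\overline{W_0}$. Write $|\cdot|_0$ for the length with respect to the cover $\{W_0\}$.

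The map $\Theta$ commutes with $\Ham(W_0)$. Applying Lemma~\ref{lem:displace} to $\Phi_+$ once in each factor $\Theta$, we find that for $\alpha\in\Ham(W_0)$,
\begin{equation}
\label{eqn:block}
|\alpha|_0\le N\quad\Longrightarrow\quad\alpha\Theta^N\text{ is a product of $6N$ conjugates of }\phi_{\tau\wt H}.
\end{equation}
Fix a smooth function $h(x)$, compactly supported in $[0,y_1)$, with $\int h=0$ and $h'(0)<0$. Choose $y_0\in(0,y_1)$ with $h'<0$ on $[0,y_0]$, and let $A=\{y_0<x<y\}$.

{\em Step 2: A map which displaces sectors of $A$.}
Take $S$ from Lemma~\ref{lem:shrink}, and divide it by a power of $\ell$ so that $3\delta<-S'<1/2$ on $[y_0,y]$ for some $\delta>0$. Let $\W$ be a sector cover of $A$ of mesh $\delta$.

We claim that there exist a closed disk $Z\subset\Delta(y)$ centered at the origin, and maps $\gamma_j\in\Ham(\Delta(y))$ supported in $Z$ and independent of $\eps$, with the following properties.
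\begin{itemize}
\item $\Cal(\gamma_j)=0$, and $\gamma_j\to\op{id}$ in $C^\infty$ as $j\to\infty$.
\item $\Psi_j=\gamma_j\phi_{\wt S}$ is a product of conjugates of twists of smoothed $f$-layers. These layers depend only on $j$, and their integrals sum to $\int S$.
\end{itemize}

In case (P), take $\gamma_j=\op{id}$. In case (S), we have $S=\sum q_if_{g_i}$ with $q_i\in\Lambda$, and we form $\wt S$ by using $\wt f=\wt H$ in place of $f$. Let $Z$ contain the supports of the $g_i$. For a rotation $R$ we have $\wt f\circ g_i\circ R=\wt f\circ(R^{-1}g_iR)$. Replace each circular average by an average over the rotations of order dividing a large power of $\ell$. This approximates $\wt S$ in $C^\infty$ by a finite sum of functions $q\wt f\circ g$, with $q\in\Lambda$ and $g$ supported in $Z$.

By the Lie product formula, with a power of $\ell$ as the number of steps, the time-one map of this sum is a $C^\infty$ limit of products of maps $g^{-1}\phi_{q'\wt f}\,g$ with $q'\in\Lambda$. Let $\Psi_j$ be a sequence of such products converging to $\phi_{\wt S}$. Every factor preserves $Z$, is independent of $\eps$ on $Z$, and is a twist outside $Z$. The coefficients $q'$ sum to $\sum q_i$. Hence $\gamma_j=\Psi_j\phi_{\wt S}^{-1}$ has the claimed properties.

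The map $\phi_{\wt S}$ moves each $W\in\W$ off itself by an angle of at least $\delta$. So for large $j$, independently of $\eps$, the map $\Psi_j$ displaces each $W\in\W$.

{\em Step 3: Splitting the error.}
For each $n$, write $\Psi_j^n=\gamma_{j,n}\phi_{n\wt S}$. In case (P), $\gamma_{j,n}=\op{id}$. In case (S), $\gamma_{j,n}$ is a product of conjugates of $\gamma_j$ by powers of $\phi_{\wt S}$, and $\wt S=S$ on $Z$. In both cases $\gamma_{j,n}$ is independent of $\eps$, is supported in $Z$, has zero Calabi invariant, and tends to the identity in $C^\infty$ as $j\to\infty$ with $n$ fixed.

Using generating functions, we can generate $\gamma_{j,n}^{-1}$ by Hamiltonians $K_j$ which tend to $0$ in $C^\infty$, have integral zero, and are supported in a fixed compact subset of $\Delta(y)$. Fix a cutoff function $\chi$, supported in $W_0$ and equal to $1$ near $\overline{\Delta(y_0)}$. Fix a function $b$ supported in $W_0\cap A$ with integral one. Put $c_j=\int\chi K_j$, and let $\alpha^t$ be the flow of $\chi K_j-c_jb$. Then
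\[
\gamma_{j,n}^{-1}=\alpha\beta,
\]
where $\alpha=\alpha^1$, and $\beta$ is generated by $((1-\chi)K_j+c_jb)\circ\alpha^t$.

Both Hamiltonians have integral zero and tend to $0$ in $C^\infty$. For large $j$ they are supported in compact subsets of $W_0$ and $A$ respectively, which can be chosen independently of $n$. So Lemma~\ref{lem:length}(b) gives a constant $N_0$, {\em independent of $n$}, such that
\begin{equation}
\label{eqn:N0}
|\alpha|_0\le N_0,\qquad|\beta|_\W\le N_0
\end{equation}
whenever $j$ is sufficiently large with respect to $n$.

{\em Step 4: The factorization.}
Let $N=|\phi_h|_0+N_0$, which is finite by Lemma~\ref{lem:length}(a). Choose a function $L$ on $[0,1]$, smooth on $[0,y]$, such that
\[
L=6N\tau c\ \text{ near }[0,y_1],\qquad L=6N\tau H\ \text{ near }[y,1],\qquad\int L=6N\tau\int H.
\]
Define $\wt L$ by replacing $H$ with $\wt H$ on $[y,1]$. By the description of $\Theta$ in Step 1, the map $\kappa=\Theta^{-N}\phi_{\wt L}$ is generated by a Hamiltonian which is compactly supported in $A$, has integral zero, and is independent of $\eps$. Thus $|\kappa|_\W<\infty$.

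Take any $n\ge3(|\kappa|_\W+N_0)$, and then fix $j$ large enough for Steps 2 and 3. Since $\alpha$ commutes with $\Theta^N\kappa=\phi_{\wt L}$, we have
\begin{equation}
\label{eqn:word}
(\phi_h\alpha\Theta^N)\,(\kappa\beta\Psi_j^n)=\phi_h\,\phi_{\wt L}\,\alpha\beta\gamma_{j,n}\,\phi_{n\wt S}=\phi_{h+\wt L+n\wt S}.
\end{equation}
By \eqref{eqn:block} and \eqref{eqn:N0}, the first factor on the left is a product of $6N$ conjugates of $\phi_{\tau\wt H}$. By Lemma~\ref{lem:displace}, the second is a product of $n$ conjugates of $\Psi_j$. So \eqref{eqn:word} is a product of conjugates of twists of smoothed $f$-layers. The list of layers is independent of $\eps$, and their integrals sum to $\int(h+L+nS)$.

{\em Step 5: The new profile.}
Set
\[
F=h+L+nS+qf,
\]
where $q\in\Lambda$ is chosen to make $\int F/\int f$ a power of $\ell$.

On $[0,y_0]$ we have $h'<0$, $L'=0$, and $S',f'\le0$. On $[y_0,y]$, the term $nS'$ dominates $h'+L'$ if $n$ is large. On $[y,1]$, the same is true in case (P), while in case (S) each of $L$, $S$, $f$ is a positive multiple of $f$. So for large $n$, the function $F$ is decreasing with $F(1)\ge0$. It is therefore a profile, and it satisfies (a) or (b).

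Finally, put $\wt F=h+\wt L+n\wt S+q\wt f$. This is uniformly close to $F$ on $[0,y]$, and on $[y,1]$ it is a positive combination of smoothings. So it satisfies the bounds in Lemma~\ref{lem:criterion} when the smoothings are fine enough. Multiplying \eqref{eqn:word} by $\phi_{q\wt f}$ and applying that lemma gives $f\prec F$.
\end{proof}

\subsection{Results for admissible toric domains}
\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Let $F$ be given by Proposition~\ref{prop:flat}. Its boundary curve has no horizontal tangent. This curve is piecewise smooth in case (P), and smooth in case (S). So the reflection of $X_F$ is the toric domain of a piecewise smooth profile on $[0,F(0)]$. That profile is constant on $[0,F(1)]$, has negative derivative on $(F(1),F(0)]$, and vanishes at $F(0)$. In particular it is admissible of type (P). Rescaling it and applying Proposition~\ref{prop:flat}(a), we obtain a steep profile $F_1$ with $F_1(1)=0$ and $f\prec F_1$.

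Extend $F_1$ by zero, and define
\[
F_2(x)=\ell^2F_1(\ell^3x)+(1-1/\ell)F_1(x).
\]
This is a steep profile and a sum of two $F_1$-layers, and $\int F_2=\int F_1$. So $F_1\prec F_2$ by Lemma~\ref{lem:criterion}, with trivial conjugations.

Since $\int F_2<F_1(0)$ and $F_2(0)>4F_1(0)$, the number $\delta=\int F_2/F_2(0)$ is less than $1/2$. Let $G$ be the piecewise linear function with vertices
\[
(0,F_2(0)),\qquad(\delta,\delta F_2(0)),\qquad(1,0).
\]
Then $G$ is convex and steep, with $\int G=\int F_2$. By Proposition~\ref{prop:deform}, $F_2\prec G$, and hence $f\prec G$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:adm} and \ref{thm:main}]
It suffices to prove Theorem~\ref{thm:adm}. Apply Theorem~\ref{thm:concave} with $\ell=2$ and $\ell=3$. We obtain relatively prime integers $m_2,m_3$ and convex piecewise linear profiles $G_2,G_3$ with $p_{m_\ell}(X_f,X_{G_\ell})=1$. Rescale these so that $\vol(X_{G_\ell})=m_\ell\vol(X_f)$, and extend them by zero. Let $[0,a]$ be the union of their supports.

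Every sufficiently large $k$ has the form $k=i_2m_2+i_3m_3$ with positive integers $i_2,i_3$. Then $G=i_2G_2+i_3G_3$ defines a concave toric domain of volume $k\vol(X_f)$. Twists commute, so Lemmas~\ref{lem:traynor} and \ref{lem:product} apply as in the proof of Lemma~\ref{lem:criterion}. They show that for any $\lambda<1<\lambda'$, the disjoint union of $i_2$ copies of $\lambda X_{G_2}$ and $i_3$ copies of $\lambda X_{G_3}$ embeds into $\op{int}(\lambda'X_G)$. Thus $p_k(X_f,X_G)=1$.

Now let $E$ be any ellipsoid, and rescale it to have the same volume as $X_G$. Its parameters $b_1,b_2$ are then proportional to $\sqrt{k}$, whereas $a$ does not depend on $k$. So \eqref{eqn:thin} holds for large $k$, and Lemma~\ref{lem:thin} and \eqref{eqn:trans} give $p_k(X_f,E)=1$.

Finally, let $M$ be a compact connected symplectic four-manifold with smooth, possibly empty, boundary. By Edtmair's theorem \cite[\S1.2]{edtmair}, there is an ellipsoid $E$ with $p_1(E,M)=1$. (For closed $M$ with rational symplectic class, this is due to Opshtein \cite{opshtein}.) By \eqref{eqn:trans} again, $p_k(X_f,M)=1$ for all sufficiently large $k$.
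\end{proof}

\end{document}
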